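# Short proofs for the banker algorithm in a Markovian environment, with the exact deadlock exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets, Delarue and Schott showed that the banker algorithm in an ergodic Markovian environment converges to a reflected diffusion. In dimension two they found that the mean deadlock time of this diffusion is bounded, logarithmic or polynomial, according to the sign of a correlation coefficient. We give short, complete proofs of these results under the original hypotheses. The three regimes follow from a single computation, which also gives the exact polynomial exponent left open in their paper.

## 1. Results

### The model

Let $P$ be an irreducible aperiodic stochastic matrix on a finite set $E$, with invariant law $\mu$. For a function $f(i,x)$ on $E\times\mathbb R^d$, write
$$Pf(i,x)=\sum_jP(i,j)f(j,x),\qquad \mu f(x)=\sum_i\mu(i)f(i,x).$$
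Let $p(i,x,\cdot)$ be a probability on $\{\pm e_1,\dots,\pm e_d\}$ that is $C^2$ in $x$, with bounded first and second derivatives. Put
$$g(i,x)=\sum_u u\,p(i,x,u),\qquad \alpha(i,x)=\sum_u uu^{\top}p(i,x,u),$$
and assume $\mu g=0$. These are assumptions (A.1)–(A.4) of [CDS]. With $\nabla$ denoting the derivative in $x$, define
$$v=\sum_{n\ge0}P^ng,\qquad \bar a=\mu\big(\alpha+gv^\top+vg^\top-2gg^\top\big),\qquad \bar b=\mu\big((\nabla v-\nabla g)g\big).$$

Fix an integer $m\ge3$. The walk starts at $x_0=0$, in an arbitrary environment $\xi_0$. Given the past $\mathcal F_k$, draw $\xi_{k+1}\sim P(\xi_k,\cdot)$ and $J_{k+1}\sim p(\xi_k,x_k,\cdot)$ independently.

- The **free walk** moves to $x_{k+1}=x_k+J_{k+1}/m$.
- The **reflected walk** does the same unless this point lies outside $Q=[0,1]^d$. In that case it *bounces* to $x_{k+1}=x_k-J_{k+1}/m$.

These are the walks $S_k/m$ and $R_k/m$ of [CDS]. Put $X^m_t=x_{\lfloor m^2t\rfloor}$. The limit equation is
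$$dX=\bar b(X)\,dt+\bar a^{1/2}(X)\,dW+dH-dK,\qquad X_0=0,\tag{1}$$
where $W$ is a Brownian motion. In the free case $H=K=0$. In the reflected case $X$ stays in $Q$, and $H^j,K^j$ are continuous, adapted, nondecreasing and start at $0$. The process $H^j$ grows only when $X^j=0$, and $K^j$ only when $X^j=1$. Weak solutions of (1) are the solutions of the martingale problems in [CDS].

### Statements

**Theorem 1** (diffusion limit; [CDS, Theorems 3.1 and 3.2]). *In both cases, (1) has a solution $X$, unique in law, and $X^m\Rightarrow X$ in the Skorokhod topology. Moreover, $\bar a\ge\mu(\alpha-gg^\top)$ as quadratic forms.*

Let $\ell(x)$ be the sum of the coordinates of $x$. For $1\le\lambda<d$, the deadlock times in the reflected case are
$$T^{(m)}=\inf\{k:\ell(x_k)\ge\lambda\},\qquad T_\lambda=\inf\{t:\ell(X_t)\ge\lambda\}.$$
The next two results assume that $\bar a$ is uniformly elliptic. By Theorem 1 this holds if $\alpha-gg^\top$ is uniformly elliptic, which is the hypothesis in [CDS].

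**Corollary 2** ([CDS, Corollary 3.3]). *If $\bar a$ is uniformly elliptic, then $(m^{-2}T^{(m)},x_{T^{(m)}})\Rightarrow(T_\lambda,X_{T_\lambda})$.*

**Theorem 3** (three regimes; sharp form of [CDS, Theorem 3.4]). *Let $d=2$. Let $X$ solve the reflected equation (1), for any bounded $\bar b$ and any Lipschitz, uniformly elliptic $\bar a$. Write*
$$\bar a(1,1)=\begin{pmatrix}\rho_1^2&s\rho_1\rho_2\\ s\rho_1\rho_2&\rho_2^2\end{pmatrix},\qquad \gamma=2-\frac{\pi}{\arccos(-s)},\qquad I(\varepsilon)=\int_\varepsilon^1r^{\gamma-1}\,dr,$$
*with $\rho_1,\rho_2>0$. Then, for $1<\lambda<2$,*
$$C^{-1}I(2-\lambda)-C\ \le\ \mathbb E\,T_\lambda\ \le\ C\,I(2-\lambda)+C .$$
*The constant $C$ depends only on bounds for $\bar a,\bar b$ and on the Lipschitz and ellipticity constants of $\bar a$.*

Since $\gamma$ has the sign of $s$, evaluating $I$ gives the three regimes.

- If $s>0$, then $I\le1/\gamma$, so $\sup_\lambda\mathbb E\,T_\lambda<\infty$.
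- If $s=0$, then $I(2-\lambda)=-\log(2-\lambda)$.
- If $s<0$, then $I(2-\lambda)=\big((2-\lambda)^{-\beta}-1\big)/\beta$, where $\beta=-\gamma=2\arcsin|s|/\arccos|s|$.

In the last case, [CDS] gives a lower bound with exponent $\beta_-=|s|$ and an upper bound with exponent $\beta_+=|s|(3+|s|)/(1-|s|)$. Both follow, because $|s|\le\arcsin|s|\le\pi|s|/2$ yields
$$\beta_-\le\frac{4|s|}{\pi}\le\beta\le\frac{2|s|}{1-|s|}\le\beta_+ .$$

### Previous proofs, and what is new

**The three regimes.** The proof in [CDS, §6] is a sketch for constant coefficients and small $|s|$. The full proof is deferred to a separate paper of Delarue, published as [D], and I know of no other. My comparison relies on the account of it in [CDS]. That argument starts from a quadratic norm, adds a correction to cancel the reflection terms, and treats each sign of $s$ separately.

Section 2 replaces it with one lemma and two applications of Itô's formula, valid for all $s$ and for variable coefficients. The harmonic function we use and its exponent $\gamma$ are due to Varadhan and Williams [VW], who studied Brownian motion in an infinite wedge. Powers of this function are familiar Lyapunov functions for walks in a quadrant [AIM, CMW]. The key point here is that this function is *nondecreasing in each coordinate*, so reflection on the far sides of the square has a favourable sign. An exponential weight then absorbs the drift and the variation of $\bar a$ with no loss in the exponent.

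This answers two questions posed after Theorem 3.4 of [CDS]: the true exponent is $\beta$, and $\beta\sim\pi/\sqrt{2(1+s)}$ as $s\to-1$.

**The diffusion limit.** Like [CDS], we use the classical Poisson-equation method (see, for example, [PSV]). The simplifications are as follows.

- One identity gives both the martingale decomposition and the averaging principle. The compactness and step-function argument of [CDS, §4.3] is not needed.
- The position is frozen inside the martingale. The covariance is then exact, and its lower bound can be read off.
- A rounding makes the bouncing walk an exact Skorokhod reflection. With the device of Anderson and Orey [AO], one proof then covers both walks. We need neither tightness nor identification of the boundary terms.

**The deadlock time.** One barrier function replaces the periodic unfolding, and the recurrence and boundary regularity theorems, used in [CDS, §5.2].

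No result of [CDS], [D] or [VW] is assumed below. Throughout, $c,C$ denote positive constants that may change from line to line, and continuous-time filtrations satisfy the usual conditions. With $L=\frac12\operatorname{tr}(\bar a\nabla^2)+\bar b\cdot\nabla$, Itô's formula for (1) reads
$$d\varphi(X)=L\varphi(X)\,dt+\sum_j\partial_j\varphi(X)\,(dH^j-dK^j)+d(\text{martingale}).\tag{2}$$
We only use it while $X$ stays in a compact set near which $\varphi$ is smooth.

## 2. The three regimes: proof of Theorem 3

Replace $X$ by $(1,1)-X$, which exchanges $H$ and $K$. Call the new coefficients $a,b$ and the new generator $L$. Now $X_0=(1,1)$ and $a(0)=\bar a(1,1)$, and
$$T:=T_\lambda=\inf\{t:\ell(X_t)\le\varepsilon\},\qquad\varepsilon=2-\lambda .$$
Put $\omega=\arccos(-s)\in(0,\pi)$. Then $(1-\gamma)\omega=\pi-\omega$, and in particular $\gamma<1$. In this section $x_1,x_2$ denote the coordinates of a point $x$.

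**Lemma 4.** *There is a smooth positive function $N$ on $[0,\infty)^2\setminus\{0\}$, homogeneous of degree one, with the following properties.*

*(i) $\partial_jN\ge0$ everywhere, and $\partial_jN=0$ where $x_j=0$.*

*(ii) There are functions $A,B$ on $Q\setminus\{0\}$, with $c\le A\le C$ and $|B|\le C$, such that whenever $F'(r)=r^{\gamma-1}w(r)$ with $w$ smooth,*
$$L[F(N)]=N^{\gamma-1}\big(A\,w'(N)+B\,w(N)\big).$$

*Proof.* Map the quadrant onto a sector by
$$z=\frac{x_1}{\rho_1}e^{-i\omega/2}+\frac{x_2}{\rho_2}e^{i\omega/2}=|z|e^{i\theta},\qquad|\theta|\le\omega/2 .$$
Define
$$\psi(z)=z^\gamma/\gamma,\qquad h=\operatorname{Re}\psi(z),\qquad N=|z|(\cos\gamma\theta)^{1/\gamma}.$$
When $\gamma=0$, read these as $\psi=\log$ and $N=|z|$. Since $|\gamma\theta|\le|\omega-\pi/2|<\pi/2$, the function $N$ is smooth and positive. Also $h=\psi(N)$, so $\nabla h=N^{\gamma-1}\nabla N$.

(i) From $\psi'(z)=z^{\gamma-1}$ we get
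$$\partial_1h=\rho_1^{-1}|z|^{\gamma-1}\cos\big((1-\gamma)\theta+\omega/2\big).$$
As $\theta$ runs from $-\omega/2$ to $\omega/2$, the argument of the cosine increases from $\omega-\pi/2$ to $\pi/2$. Hence $\partial_1h\ge0$, with equality at $\theta=\omega/2$, that is, where $x_1=0$. The case $j=2$ is symmetric.

(ii) Since $\nabla[F(N)]=w(N)\nabla h$, the formula holds with
$$A=\tfrac12\nabla N\cdot a\nabla N,\qquad B=N^{1-\gamma}Lh .$$
By homogeneity and Euler's identity $x\cdot\nabla N=N$, both $N/|x|$ and $|\nabla N|$ lie between positive constants. Hence so does $A$. Next,
$$\sum_{j,k}a_{jk}(0)\,\partial_j\partial_k[\psi(z)]=\psi''(z)\,(e^{-i\omega}+e^{i\omega}+2s)=0 .$$
The derivatives $\nabla h$ and $\nabla^2h$ are homogeneous of degrees $\gamma-1$ and $\gamma-2$. Therefore
$$|Lh|=\Big|\tfrac12\operatorname{tr}\big((a(x)-a(0))\nabla^2h\big)+b\cdot\nabla h\Big|\le C|x|^{\gamma-1},$$
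and $B$ is bounded. ∎

The constants are uniform as claimed in Theorem 3. Indeed, the bounds on $\bar a$ confine $(\rho_1,\rho_2,s)$ to a compact subset of $(0,\infty)^2\times(-1,1)$, and $\gamma^{-1}\log\cos\gamma\theta$ is smooth across $\gamma=0$.

Fix positive constants $\kappa,c_0,C_0$ such that
$$\kappa A\ge|B|+1,\qquad c_0\,\ell\le N\le C_0\,\ell .$$
Up to time $T$ we have $c_0\varepsilon\le N(X)\le2C_0$. We apply (2) to $F(N)$ for two weights $w\ge0$. By (i), the $dH$ terms vanish and the $dK$ terms contribute a nonpositive amount.

**Upper bound.** Take $w(r)=e^{-\kappa r}$. Since $\gamma<1$ and $N\le 2C_0$, (ii) gives
$$L[F(N)]\le-N^{\gamma-1}e^{-\kappa N}\le-c .$$
Hence, for every $t$,
$$c\,\mathbb E(T\wedge t)\le F(2C_0)-F(c_0\varepsilon)\le\int_{c_0\varepsilon}^{2C_0}r^{\gamma-1}dr\le c_0^\gamma I(\varepsilon)+C .$$
Let $t\to\infty$. This proves the upper bound, and shows that $T<\infty$ almost surely.

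**Lower bound.** Take a smooth $w\ge0$ equal to $e^{\kappa r}$ for $r\le c_0/2$ and to $0$ for $r\ge c_0$. On the sides $x_j=1$ we have $N\ge c_0$, so the $dK$ terms now vanish too. By (ii), $L[F(N)]\ge0$ where $N\le c_0/2$, and $L[F(N)]\ge-C$ elsewhere in $Q$.

Since $N(X_0)\ge c_0$ and $N(X_T)\le C_0\varepsilon$, we obtain, when $C_0\varepsilon\le c_0/2$,
$$C\,\mathbb E\,T\ge F(N(X_0))-\mathbb E\,F(N(X_T))\ge\int_{C_0\varepsilon}^{c_0/2}r^{\gamma-1}dr\ge C_0^\gamma I(\varepsilon)-C .$$
For larger $\varepsilon$, $I(\varepsilon)$ is bounded and the lower bound is trivial. ∎

## 3. The diffusion limit: proof of Theorem 1

Besides standard martingale inequalities and Kolmogorov's tightness criterion, we use three general facts.

**(a) The Skorokhod map** [KLRS, §1, applied to each coordinate]. For each càdlàg path $y$ with $y_0=0$, there is a unique $Q$-valued càdlàg path $\Gamma(y)=y+H-K$ such that $H^j,K^j$ are nondecreasing from $0$, and grow only at times when $\Gamma(y)^j$ equals $0$ and $1$ respectively. The map $\Gamma$ preserves continuity. It is Lipschitz for the supremum norm on $[0,t]$, uniformly in $t$.

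**(b) Square roots** [SV, Theorem 5.2.3]. A nonnegative definite $C^2$ matrix function on $\mathbb R^d$ with bounded second derivatives has a Lipschitz square root.

**(c) Lipschitz equations** [RW, V.11, V.17, V.20]. A stochastic differential equation whose coefficients are bounded, nonanticipating and Lipschitz in the supremum norm of the past has a solution, unique in law. Every solution of the corresponding martingale problem has this law.

In the free case, let $\Gamma$ be the identity. We treat both walks together.

Sums below run over $0\le k<n$. Write $U_n\approx V_n$ if $\mathbb E\max_{n\le tm^2}|U_n-V_n|=O(1/m)$ for each fixed $t$. For a uniformly bounded adapted sequence $(Z_k)$, Doob's $L^2$ inequality gives
$$m^{-2}\sum Z_{k+1}\approx m^{-2}\sum\mathbb E[Z_{k+1}\mid\mathcal F_k].\tag{3}$$

**Step 1: one identity.** Suppose $\mu f=0$. Then $\hat f=\sum_{j\ge0}P^jf$ converges, and $\hat f-P\hat f=f$. The map $f(\cdot,x)\mapsto\hat f(\cdot,x)$ is a fixed linear map on a finite-dimensional space, so $\hat f$ inherits the bounds and regularity of $f$. Telescoping gives
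$$\begin{aligned}\sum f(\xi_k,x_k)={}&\hat f(\xi_0,x_0)-\hat f(\xi_n,x_n)+\sum\big[\hat f(\xi_{k+1},x_k)-P\hat f(\xi_k,x_k)\big]\\&+\sum\big[\hat f(\xi_{k+1},x_{k+1})-\hat f(\xi_{k+1},x_k)\big].\end{aligned}\tag{4}$$

Now let $f$ be any function that is bounded and Lipschitz on the region where the walk lives, and apply (4) to $f-\mu f$. The first sum on the right is a martingale with bounded increments. The terms of the second are $O(1/m)$. By (3),
$$m^{-2}\sum f(\xi_k,x_k)\approx m^{-2}\sum\mu f(x_k).\tag{5}$$

**Step 2: the bounces.** Let $y_n=m^{-1}\sum J_{k+1}$, and let $\nu_n$ count the bounces in the first $n$ steps. Viewing sequences as step functions, we claim that
$$\sup_n|x_n-\Gamma(y)_n|\le C/m,\qquad m^{-2}\nu_n\approx0.\tag{6}$$
Both claims are trivial for the free walk.

For the reflected walk, obtain $\tilde x_n$ from $x_n$ by rounding each coordinate equal to $1/m$ to $0$, and each coordinate equal to $1-1/m$ to $1$. The sequence $x-y$ changes only at bounces. Its $j$th coordinate increases only at times $n$ with $\tilde x^j_n=0$, and decreases only at times with $\tilde x^j_n=1$. Since
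$$\tilde x=(y+\tilde x-x)+(x-y),$$
we have $\tilde x=\Gamma(y+\tilde x-x)$. As $|\tilde x-x|\le\sqrt d/m$, the first claim follows from (a).

Let $o$ be the centre of $Q$. At a bounce, $(x_k-o)\cdot J_{k+1}=1/2$. So at every step
$$|x_{k+1}-o|^2-|x_k-o|^2=\frac2m\Big[(x_k-o)\cdot J_{k+1}-\mathbf 1_{\rm bounce}\Big]+\frac1{m^2}.$$
Sum over $k$ and divide by $2m$. Then (3), (5) and $\mu g=0$ give
$$m^{-2}\nu_n\approx m^{-2}\sum(x_k-o)\cdot J_{k+1}\approx m^{-2}\sum(x_k-o)\cdot g(\xi_k,x_k)\approx0 .$$

**Step 3: covariance and drift.** Consider the martingale
$$M_n=\frac1m\sum\Big(\big[J_{k+1}-g(\xi_k,x_k)\big]+\big[v(\xi_{k+1},x_k)-Pv(\xi_k,x_k)\big]\Big).$$
Given $\mathcal F_k$, the two bracketed terms are centred and independent. Hence $\langle M\rangle_n=m^{-2}\sum a(\xi_k,x_k)$, where
$$a=\big[\alpha-gg^\top\big]+\big[P(vv^\top)-(Pv)(Pv)^\top\big].$$
From $\mu P=\mu$ and $Pv=v-g$ we get $\mu a=\bar a$. Both terms of $a$ are covariance matrices, so $\bar a\ge\mu(\alpha-gg^\top)\ge0$. By (5),
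$$\langle M\rangle_n\approx m^{-2}\sum\bar a(x_k).\tag{7}$$

For the drift, apply (4) with $f=g$ and $\hat f=v$:
$$\begin{aligned}y_n-M_n&\approx m^{-1}\sum\big[v(\xi_{k+1},x_{k+1})-v(\xi_{k+1},x_k)\big]\\&\approx m^{-2}\sum\nabla v(\xi_{k+1},x_k)\,J_{k+1}\\&\approx m^{-2}\sum\big((P\nabla v)g\big)(\xi_k,x_k)\ \approx\ m^{-2}\sum\bar b(x_k).\end{aligned}\tag{8}$$
The second line is Taylor's formula, whose total error $O(n/m^3+\nu_n/m^2)$ is negligible by (6). The third line uses (3) and conditional independence, and then (5) with $P\nabla v=\nabla v-\nabla g$.

**Step 4: the limit.** Put $Y^m_t=y_{\lfloor m^2t\rfloor}$ and $M^m_t=M_{\lfloor m^2t\rfloor}$. By (6)–(8),
$$X^m=\Gamma(Y^m)+o(1),\qquad Y^m=M^m+\int_0^\cdot\bar b(X^m_t)\,dt+o(1),\qquad\langle M^m\rangle=\int_0^\cdot\bar a(X^m_t)\,dt+o(1).$$
Here the supremum of each error over a bounded time interval tends to $0$ in $L^1$.

The increments of $M$ are $O(1/m)$, so Burkholder's inequality gives $\mathbb E|M_n-M_k|^4\le C(n-k)^2/m^4$. By Kolmogorov's criterion, applied to the linear interpolations, $(M^m)$ is tight with continuous limits. The drift integrals are uniformly Lipschitz in time, and $\Gamma$ is continuous. So the triples $(X^m,Y^m,M^m)$ are also tight with continuous limits.

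Let $(X,Y,M^\infty)$ be a subsequential limit. Then $X=\Gamma(Y)$ and $M^\infty=Y-\int_0^\cdot\bar b(X_t)\,dt$. The fourth-moment bound gives uniform integrability, so the martingale property of $M^m$ and of $M^m(M^m)^\top-\langle M^m\rangle$ passes to the limit. Thus $M^\infty$ is a martingale in the filtration of $Y$, with bracket $\int_0^\cdot\bar a(X_t)\,dt$. In other words, $Y$ solves the martingale problem for
$$dY_t=\bar b(\Gamma(Y)_t)\,dt+\bar a^{1/2}(\Gamma(Y)_t)\,dW_t,\qquad Y_0=0.\tag{9}$$

The coefficients $\bar a,\bar b$ are bounded, $\bar b$ is Lipschitz, and $\bar a$ is $C^2$ with bounded derivatives. By (a)–(c), equation (9) determines the law of $Y$. Finally, by (a), solutions of (9) and (1) correspond through $X=\Gamma(Y)$ and $Y=X-H+K$. So (1) has a solution, unique in law, and $X^m$ converges to it. ∎

## 4. The deadlock time: proof of Corollary 2

Write $T=T_\lambda$ and $T'=\inf\{t:\ell(X_t)>\lambda\}$. It suffices to prove that
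$$T=T'<\infty\quad\text{almost surely}.\tag{10}$$
Indeed, along a continuous path satisfying (10), and for small $\eta>0$, the function $\ell$ has maximum less than $\lambda$ on $[0,T-\eta]$ and exceeds $\lambda$ somewhere in $[T,T+\eta]$. So the hitting time and hitting place are continuous functionals at that path. Theorem 1 and the continuous mapping theorem then apply.

**A barrier.** For $z\in Q$, let $u_z(x)=|x-z|^{-q}$. With $e=(x-z)/|x-z|$,
$$Lu_z=q|x-z|^{-q-2}\Big[\tfrac{q+2}2\,e\cdot\bar ae-\tfrac12\operatorname{tr}\bar a-\bar b\cdot(x-z)\Big].$$
By ellipticity we can fix $q$ so large that $Lu_z\ge c>0$ on $Q\setminus\{z\}$, for all $z\in Q$. Also $\partial_ju_z\ge0$ where the $j$th coordinate is $0$, and $\partial_ju_z\le0$ where it is $1$. So the reflection terms in (2) are nonnegative for $u_z$.

**Finiteness.** Take $z=\mathbf 1=(1,\dots,1)$. Up to time $T'$ we have $|X_t-z|\ge(d-\lambda)/\sqrt d$, so $u_z(X_t)$ is bounded. By (2), $\mathbb E\,T'<\infty$.

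**Equality.** For $0<\delta<1$, take the $\mathcal F_T$-measurable point $z=X_T+\delta(\mathbf 1-X_T)\in Q$. Then $\ell(z)=\lambda+\delta(d-\lambda)$, so $|X_t-z|\ge\delta(d-\lambda)/\sqrt d$ on $[T,T']$. On this interval $U_t=\delta^qu_z(X_t)$ is therefore a submartingale, bounded by a constant $C$ independent of $\delta$. It starts from $U_T=|\mathbf 1-X_T|^{-q}\ge d^{-q/2}$.

Let $G=\{T<T'\}\in\mathcal F_T$, and let $S_\eta=\inf\{t\ge T:|X_t-X_T|\ge\eta\}$ for $\eta>0$. Optional stopping gives
$$d^{-q/2}\,\mathbb P(G)\le\mathbb E\big[U_{S_\eta\wedge T'};G\big].$$
On $\{S_\eta\le T'\}$ we have $U_{S_\eta}\to0$ as $\delta\to0$. Hence
$$d^{-q/2}\,\mathbb P(G)\le C\,\mathbb P(T<T'<S_\eta).$$
As $\eta\downarrow0$, the last event decreases to the event that $T<T'$ and $X$ is constant on $[T,T']$. This event is null, because the quadratic variation of $X^1$ is strictly increasing. Thus $\mathbb P(G)=0$, which proves (10). ∎

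## References

[AIM] S. Aspandiiarov, R. Iasnogorodski, M. Menshikov, Passage-time moments for nonnegative stochastic processes and an application to reflected random walks in a quadrant, *Ann. Probab.* 24 (1996), 932–960.

[AO] R. F. Anderson, S. Orey, Small random perturbation of dynamical systems with reflecting boundary, *Nagoya Math. J.* 60 (1976), 189–216.

[CDS] F. Comets, F. Delarue, R. Schott, Distributed algorithms in an ergodic Markovian environment, arXiv preprint, July 2005; *Random Structures Algorithms* 30 (2007). Numbering follows the preprint.

[CMW] C. da Costa, M. Menshikov, A. Wade, Passage-times for partially-homogeneous reflected random walks on the quadrant, arXiv:2307.07458.

[D] F. Delarue, Hitting time of a corner for a reflected diffusion in the square, *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008), 946–961.

[KLRS] Ł. Kruk, J. Lehoczky, K. Ramanan, S. Shreve, An explicit formula for the Skorokhod map on $[0,a]$, *Ann. Probab.* 35 (2007); arXiv:0710.2977.

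[PSV] G. Papanicolaou, D. Stroock, S. R. S. Varadhan, Martingale approach to some limit theorems, in *Papers from the Duke Turbulence Conference*, Duke Univ. Math. Series III, 1977.

[RW] L. C. G. Rogers, D. Williams, *Diffusions, Markov Processes and Martingales, Vol. 2: Itô Calculus*, Wiley, 1987.

[SV] D. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.

[VW] S. R. S. Varadhan, R. J. Williams, Brownian motion in a wedge with oblique reflection, *Comm. Pure Appl. Math.* 38 (1985), 405–443.
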